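\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\Hm}{\mathscr{H}^m}
\newcommand{\eh}{\mathfrak{h}^m}
\newcommand{\rx}{\mathsf{x}}
\newcommand{\ry}{\mathsf{y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\RW}{R_{\mathrm{W}}}
\newcommand{\RS}{R_{\mathrm{SLB}}}

\begin{document}
\title{A Shannon Lower Bound with Exponentially Small Gap for Integer-Dimensional Singular Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
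Koliander, Pichler, Riegler, and Hlawatsch proved a Shannon lower bound on the rate-distortion function $R(D)$ of a rectifiable source. We show that on a curved support their bound generally misses $R(D)$ by a term of order $D$, and we remove this loss by weighting the Hausdorff measure. The weight does not depend on the source density. For a positive density on a compact submanifold and a locally quadratic distortion function, the gap of the new bound is $O(D^N)$ for every $N$ if the data are smooth, and at most $e^{-c/D}$ if they are analytic. This yields the complete asymptotic expansion of $R(D)$. On an arbitrary bounded rectifiable support of finite measure, the gap under squared error is at most $4\Lambda^2D$ for every $D>0$, where $\Lambda$ is a normalized Lipschitz constant of the reciprocal density. We prove that the exponential order in the first estimate and the power of $D$ in the second are optimal.
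\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}
Many sources are confined to a lower-dimensional subset of Euclidean space. A general model is a random variable $\rx\in\R^M$ with a density $\theta$ with respect to the Hausdorff measure $\Hm$ on an $m$-rectifiable set $\sE$. Koliander, Pichler, Riegler, and Hlawatsch \cite{KPRH} studied its entropy $\eh(\rx)=-\E[\log\theta(\rx)]$. For the rate-distortion (RD) function
\[
R(D)\triangleq\inf\{I(\rx;\ry):\E[d(\rx,\ry)]\le D\}
\]
they proved the Shannon lower bound \cite[Th.~55]{KPRH}
\begin{equation}\label{eq:old}
R(D)\ge\RS(D)\triangleq\sup_{s>0}\big\{\eh(\rx)-sD-\log\gamma(s)\big\},\qquad
\gamma(s)\triangleq\sup_{y\in\R^M}\int_\sE e^{-sd(x,y)}\dd\Hm(x).
\end{equation}
The function $\gamma$ is computed once and then serves for every density on $\sE$. In \cite{KPRH}, the accuracy of \eqref{eq:old} was examined numerically for the uniform source on the circle. Here we ask how accurate a bound can be if its geometric part must not depend on the density.

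\subsection{Contributions}
We replace the constant $1/\gamma(s)$ by a function $\beta_s^*$ on $\sE$, determined by $\sE$, $d$, and $s$, and obtain the lower bound
\begin{equation}\label{eq:new}
\RW(D)\triangleq\sup_{s>0}\big\{\eh(\rx)-sD+\E[\log\beta_s^*(\rx)]\big\}.
\end{equation}
Our main result, Theorem~\ref{th:main}, concerns positive densities on compact submanifolds without boundary. It states that, as $D\to0$,
\[
0\le R(D)-\RW(D)=\begin{cases}O(D^N)\text{ for every }N&\text{for smooth data,}\\ O(e^{-c/D})&\text{for analytic data.}\end{cases}
\]
The same accuracy is reached by a weight that is computed recursively from the local geometry of $\sE$. We thus obtain an expansion of $R(D)$ to all orders (Corollary~\ref{cor:exp}). For squared error, with $\II$ denoting the second fundamental form, it begins with
\begin{equation}\label{eq:first}
R(D)=\eh(\rx)-\frac m2\log\frac{2\pi eD}{m}-\frac{D}{4m}\,\E\big[|\II(\rx)|^2\big]+O(D^2).
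\end{equation}
In contrast, the gap of \eqref{eq:old} has exact order $D$ unless $|\II|$ is constant.

Three further results hold for squared error. Without any smoothness of $\sE$, the gap of \eqref{eq:new} is at most $4\Lambda^2D$ at every distortion level, independently of $m$, $M$, and the shape of $\sE$ (Theorem~\ref{th:rough}). On orbits of compact groups, both bounds equal $R(D)$ at small $D$ for every positive polynomial density (Theorem~\ref{th:orbit}). Finally, no analytic support admits a source-independent weight with better than exponential accuracy, and the power of $D$ for nonsmooth supports cannot be raised (Theorem~\ref{th:opt}).

\subsection{Notation}
Random quantities are set in sans serif type, $|\cdot|$ is the Euclidean norm, and logarithms are natural. Integrals written with $\mathrm dx$ or $\mathrm dp$ are with respect to $\Hm$, and extend over $\sE$ unless indicated otherwise. The uniform density is $\theta_0\triangleq1/\Hm(\sE)$. For a submanifold $\sE$, the normal space at $p$ is $\sN_p$ and $\Pi_p$ is the orthogonal projection onto it. In an orthonormal tangent basis, $|\II|^2\triangleq\sum_{i,j}|\II(e_i,e_j)|^2$ and $H\triangleq\sum_i\II(e_i,e_i)$. For a formal series $f=\sum_kf_kt^k$ we write $f^{<n}\triangleq\sum_{k<n}f_kt^k$. The positive constants $c$ and $C$ may change from line to line, and $0^0=1$.

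\subsection{Organization of the Paper}
Section~\ref{sec:prev} reviews earlier work. Section~\ref{sec:weight} defines the weighted bound and treats arbitrary supports. Section~\ref{sec:smooth} contains the main theorem and its consequences, and Section~\ref{sec:opt} addresses optimality. The longer proofs are given in the appendices.

\section{Previous Work and Motivation}\label{sec:prev}

\subsection{Accuracy of Shannon Lower Bounds}
For continuous sources, the classical bound is exact when the source can be deconvolved by the maximum-entropy noise \cite{GS,Berger}, and it is asymptotically tight under weak assumptions \cite{LZ94,Koch}. For sources on unions of affine subspaces, $R(D)$ was determined up to $o(1)$ in \cite{CAR}. Riegler, Koliander, and B\"olcskei \cite{RKB} extended \eqref{eq:old} to general measures and made it explicit through uniform bounds on the measure of balls.

Exact results on curved supports rely on symmetry. They include the uniform source on a compact group \cite{Harr} and on a sphere \cite{DC}. For a different coding problem, with a perception constraint, a lower bound involving scalar curvature appears in \cite{Wu}. Curvature also enters the small-noise expansions of Gaussian-smoothed measures in \cite{BD}. We know of no earlier all-order or exponentially accurate description of $R(D)$ on general submanifolds.

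\subsection{Choosing a Reference Measure}
That \eqref{eq:old} remains valid for an arbitrary reference measure follows from Csisz\'ar's dual characterization of $R(D)$ \cite{Cs}; see Kostina \cite[Th.~2]{Kostina}. Nonconstant, source-independent weights were used by Gray \cite{Gray} for finite alphabets, and a leading-order weight is implicit in \cite{LZ99}. The inequality $R\ge\RW$ is an instance of this known principle. Our contribution is the construction of the weight and the estimates of its gap.

The loss in \eqref{eq:old} arises because the supremum defining $\gamma(s)$ is governed by the most strongly curved part of $\sE$. We look for a weight for which the corresponding supremum is almost attained along an entire $m$-dimensional surface near $\sE$, and we use that surface as the reproduction alphabet. Both the weight and the surface are unknown, so this is a nonlinear deconvolution problem.

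We solve it by formal power series and prove that the coefficients grow at most like $C^kk!$. The tools for the linear steps are analytic stationary phase \cite{Sj} and division of amplitudes by the gradient of the phase, as used for Bergman kernels in \cite{BBS}. Factorial bounds in that linear setting were proved in \cite{RSV,HX}. For the nonlinearity we use a Newton-type iteration that doubles the order at each step.

\section{The Weighted Shannon Lower Bound}\label{sec:weight}

\subsection{Definition}
Throughout, $\sE$ is a bounded $m$-rectifiable Borel set with $m\ge1$ and $0<\Hm(\sE)<\infty$, and all sources have finite entropy. The distortion function is $d(x,y)=d_0(x-y)$, where $d_0$ is continuous, vanishes at $0$, is positive elsewhere, and tends to infinity at infinity.

Let $K_s(x,y)\triangleq e^{-sd(x,y)}$. To a probability measure $Q$ on $\R^M$ we associate $q(x)\triangleq\int K_s(x,y)\,Q(\mathrm dy)$. The function $R$ is finite, convex, and nonincreasing on $(0,\infty)$. We use its standard Lagrangian description \cite{Berger,Cs}:
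\begin{align}
F(s)&\triangleq\inf_{D\geq0}\{R(D)+sD\}=\inf_Q\,\E[-\log q(\rx)],\label{eq:F}\\
R(D)&=\max_{s\ge0}\{F(s)-sD\},\qquad D>0.\label{eq:leg}
\end{align}
A maximizer in \eqref{eq:leg} is denoted by $s_D$.

\begin{definition}
A measurable function $\beta\colon\sE\to(0,\infty)$ is an \emph{admissible weight} at $s>0$ if
\[
u_\beta(y)\triangleq\int\beta(x)K_s(x,y)\dd x\le1\qquad\text{for all }y\in\R^M .
\]
Its \emph{gap} for a source with density $\theta$ is $\Delta_s(\theta,\beta)\triangleq F(s)-\eh(\rx)-\E[\log\beta(\rx)]$.
\end{definition}

Thus $\Delta_s(\theta,\beta)$ is the smallest vertical distance between $R$ and the line $D\mapsto\eh(\rx)-sD+\E[\log\beta(\rx)]$. The next lemma collects facts that go back to \cite{Cs}.

\begin{lemma}\label{lem:dual}
For $s>0$, the infimum over $Q$ in \eqref{eq:F} is attained, and the following hold.
\begin{enumerate}
\item Every admissible weight satisfies
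\begin{equation}\label{eq:gap}
\Delta_s(\theta,\beta)=\min_Q\int\theta\log\frac{\theta}{\beta q}\dd x\ge0 .
\end{equation}
\item Let $\theta>0$ and let $Q$ be a minimizer. Then $\beta_s^\theta\triangleq\theta/q$ is admissible and $\Delta_s(\theta,\beta_s^\theta)=0$. The law $\beta_s^\theta(x)K_s(x,y)\dd x\,Q(\mathrm dy)$ has marginals $\theta$ and $Q$. A pair $(\rx,\ry)$ with this law, called an \emph{optimal pair}, satisfies $I(\rx;\ry)+s\,\E[d(\rx,\ry)]=F(s)$.
\item For squared error, an optimal pair satisfies $\E|\rx-\ry|^2\le M/(2s)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The subprobability measures form a vaguely compact set on which $q(x)$ is continuous. By Fatou's lemma the objective has a minimizer there. It has mass one, since increasing the mass lowers the objective.

Part 1 follows from Jensen's inequality and $\int\beta q\dd x=\int u_\beta\dd Q\le1$. For Part 2, put $u=u_{\theta/q}$. Differentiating the objective along $(1-\lambda)Q+\lambda\delta_y$ at $\lambda=0$ gives $u(y)\le1$. Since $\int u\dd Q=1$, we have $u=1$ $Q$-almost everywhere. This identifies the marginals and gives $I(\rx;\ry)=\E[\log(K_s(\rx,\ry)/q(\rx))]$. For Part 3, the Laplacian of $u$ is nonpositive at its maxima, so $\E[4s^2|\rx-\ry|^2-2sM\mid\ry]\le0$.
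\end{IEEEproof}

\begin{definition}
The \emph{canonical weight} is $\beta_s^*\triangleq\beta_s^{\theta_0}$. The \emph{weighted Shannon lower bound} is the function $\RW$ in \eqref{eq:new}.
\end{definition}

By Lemma~\ref{lem:dual}, $\beta_s^*$ maximizes $\int\log\beta\dd x$ among all admissible weights. By strict concavity it is the only maximizer, up to null sets. The same maximization over \emph{constant} weights gives $1/\gamma(s)$, and hence \eqref{eq:old}. From \eqref{eq:leg} and \eqref{eq:gap} we obtain $\RW(D)\le R(D)$ for every source and every $D>0$. If $s_D>0$, then also
\begin{equation}\label{eq:conv}
R(D)-\RW(D)\le\Delta_{s_D}(\theta,\beta^*_{s_D}).
\end{equation}
We do not claim that $\RW\ge\RS$ at every distortion level. All upper estimates of the gap below also apply to the larger of the two bounds.

\subsection{The Gap on Arbitrary Supports}
Let $(\rx,\ry)$ be an optimal pair for a positive density $\theta$. Let $\rx'$ be a conditionally independent copy of $\rx$ given $\ry$, and put $Pf(x)\triangleq\E[f(\rx')\mid\rx=x]$.

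\begin{lemma}\label{lem:P}
Let $f$ be bounded above and away from zero, with $\E[f(\rx)]=1$. Then $\Delta_s(\theta\,Pf,\beta_s^\theta)=0$ and
\[
\Delta_s(\theta f,\beta_s^\theta)\le\tfrac12\,\E\big[(f(\rx)-f(\rx'))(\log f(\rx)-\log f(\rx'))\big].
\]
\end{lemma}
\begin{IEEEproof}
Let $q_f$ correspond to the probability measure $\E[f(\rx')\mid\ry=y]\,Q(\mathrm dy)$. Then $\beta_s^\theta q_f=\theta\,Pf$, and \eqref{eq:gap} gives the first claim. It also gives $\Delta_s(\theta f,\beta_s^\theta)\le\int\theta f\log(f/Pf)\dd x$. Now use $\log Pf\ge P\log f$ and the exchangeability of $(\rx,\rx')$.
\end{IEEEproof}

\begin{theorem}\label{th:rough}
Consider squared error. Let $\theta$ be bounded, let $1/\theta$ be Lipschitz on $\sE$, and put $\Lambda\triangleq\operatorname{Lip}(1/\theta)\sup\theta$. Then
\[
0\le R(D)-\RW(D)\le4\Lambda^2D\qquad\text{for all }D>0 .
\]
\end{theorem}
\begin{IEEEproof}
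Take $s>s_D$ and an optimal pair for $\theta$ at $s$, with distortion $D'$. We have
\[
F(s_D)+(s-s_D)D'\le F(s)\le R(D)+sD=F(s_D)+(s-s_D)D .
\]
Hence $D'\le D$ and $\E|\rx-\rx'|^2=2\,\E|\rx-\E[\rx\mid\ry]|^2\le2D$.

Put $\lambda=\theta_0/(2\sup\theta)\le\frac12$ and define $f$ by $\theta_0=\lambda\theta+(1-\lambda)\theta f$. Then $\E[f(\rx)]=1$, $f\ge\lambda/(1-\lambda)$, and $\operatorname{Lip}(f)=2\lambda\Lambda/(1-\lambda)$. Thus $\operatorname{Lip}(\log f)\le2\Lambda$, and Lemma~\ref{lem:P} gives
\[
(1-\lambda)\,\Delta_s(\theta f,\beta_s^\theta)\le4\lambda\Lambda^2D .
\]
For $\psi=\log(\beta_s^\theta/\beta_s^*)$, Lemma~\ref{lem:dual} yields
\[
\int\theta_0\psi\dd x\le0,\qquad\int\theta\psi\dd x=\Delta_s(\theta,\beta_s^*),\qquad\int\theta f\psi\dd x\ge-\Delta_s(\theta f,\beta_s^\theta).
\]
Inserting the decomposition of $\theta_0$, we get $\Delta_s(\theta,\beta_s^*)\le4\Lambda^2D$. Since $F$ is nondecreasing, $\RW(D)\ge F(s_D)-sD-4\Lambda^2D$. Let $s\downarrow s_D$.
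\end{IEEEproof}

\section{Sources on Smooth Submanifolds}\label{sec:smooth}

\subsection{Main Result}
In this section, $\sE$ is a compact $m$-dimensional $C^\infty$ submanifold without boundary, and $d_0$ is $C^\infty$ with
\[
d_0(z)=|z|^2+O(|z|^3)\qquad\text{as }z\to0 .
\]
A linear change of coordinates brings any smooth $d_0$ with positive definite Hessian at $0$ into this form. We set $t\triangleq1/(2s)$.

\begin{theorem}\label{th:main}
Let $\theta$ be a positive density on $\sE$.
\begin{enumerate}
\item If $\theta$ is in the H\"older class $C^\alpha$ for a noninteger $\alpha>0$, then $R(D)-\RW(D)=O(D^\alpha)$ as $D\to0$. In particular, the gap is $O(D^N)$ for every $N$ if $\theta$ is $C^\infty$.
\item If $\sE$, $d_0$, and $\theta$ are real analytic, then there is $c>0$ such that, for all sufficiently small $D$,
\[
\RW(D)\le R(D)\le\RW(D)+e^{-c/D}.
\]
\item There are smooth functions $b_0=1,b_1,b_2,\dots$ on $\sE$, where $b_k(x)$ is determined by finitely many derivatives of $\sE$ at $x$ and of $d_0$ at $0$, with the following property. Parts 1 and 2 remain true if, for large $s$, the weight $\beta_s^*$ is replaced by
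\begin{equation}\label{eq:explicit}
\hat\beta_s\triangleq\frac{\hat b}{\sup_yu_{\hat b}(y)},\qquad\hat b\triangleq\sum_{k<N}b_kt^k .
\end{equation}
In Part 1, $N\ge\max\{2,2\alpha\}$ is fixed. In Part 2, $N=\lfloor c_0/t\rfloor$, where $c_0>0$ depends only on $\sE$ and $d_0$.
\end{enumerate}
\end{theorem}

The bound \eqref{eq:old} is the case $N=1$ of \eqref{eq:explicit}. We prove the theorem in the next two subsections.

\subsection{Construction of the Weight}
We use reproduction points $p+tw$ with $p\in\sE$ and $w\in\sN_p$. We have $K_s(x,p+tw)=a\,e^{-\Phi/t}$, where
\[
\Phi(x,p)\triangleq\tfrac12d_0(x-p),\qquad
a(x,p,w,t)\triangleq\exp\Big(\frac12\int_0^1w\cdot\nabla d_0(x-p-\lambda tw)\dd\lambda\Big).
\]
The amplitude $a$ is smooth, also at $t=0$, and $a(p,p,w,0)=1$. Its gradient in $w$ is
\begin{equation}\label{eq:nu}
\partial_wa=\tfrac12a\,\Pi_p\nabla d_0(x-p-tw)=a\,(\nu+t\nu_1),
\end{equation}
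where $\nu(x,p)\triangleq\frac12\Pi_p\nabla d_0(x-p)$ and $\nu_1$ is smooth with $\nu_1(p,p,w,0)=-w$. Since $\Pi_p(x-p)=O(|x-p|^2)$ for $x\in\sE$, we have $\nu=O(|x-p|^2)$.

For a smooth function $G(x,p)$, Laplace's method gives
\begin{equation}\label{eq:laplace}
T_t[G](p)\triangleq(2\pi t)^{-m/2}\int G(x,p)\,e^{-\Phi(x,p)/t}\dd x=\sum_{j<n}t^jL_jG(p)+O\big(t^n\|G\|_{C^{2n}}\big)
\end{equation}
for every fixed $n$. Here $L_j$ is a differential operator in $x$ of order at most $2j$, evaluated at $x=p$, and $L_0G(p)=G(p,p)$. We let $L\triangleq\sum_jt^jL_j$ act on formal series in $t$. The corresponding objects for integration over $p$ are denoted by $T_t'$ and $L'$.

We seek three formal series: a weight $b(x)$, a normal vector field $w(p)$, and a reproduction density $g(p)$. With $a$ and $\partial_wa$ evaluated at $w=w(p)$, they are to satisfy
\begin{align}
L[b\,a]&=1,\label{eq:A}\\
W(b;w)\triangleq t^{-1}L[b\,\partial_wa]&=0,\label{eq:B}\\
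b\,L'[g\,a]&=\theta.\label{eq:C}
\end{align}
The first two equations ask that $(2\pi t)^{-m/2}u_b$ have the critical value $1$ at each point $p+tw(p)$. The third asks that the integrand in \eqref{eq:gap} vanish.

\begin{lemma}\label{lem:formal}
The system \eqref{eq:A}--\eqref{eq:C} has a unique formal solution with smooth coefficients. We have $b_0=1$ and $w_0=L_1\nu$. The coefficients $b_k,w_k$ are determined by finitely many derivatives of $\sE$ and $d_0$, and $g_k=B_k\theta$ for a differential operator $B_k$ of order at most $2k$, with $B_0=\mathrm{id}$.
\end{lemma}
\begin{IEEEproof}
In \eqref{eq:A} and \eqref{eq:B}, $w(p)$ is only a parameter, because $L$ differentiates in $x$. As $\nu$ vanishes to second order on the diagonal, $L_0[G\nu]=0$ and $L_1[G\nu]=G(p,p)L_1\nu$. Hence \eqref{eq:nu} gives
\begin{equation}\label{eq:triangular}
L[ba]=b+t(\cdots),\qquad W(b;w)=b\,(L_1\nu-w)+t(\cdots).
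\end{equation}
The constant terms determine $b_0$ and $w_0$. The coefficients of $t^k$ then determine $b_k$ and $w_k$ from the coefficients of lower order. Likewise, \eqref{eq:C} gives $g_0=\theta$ and expresses $g_k$ linearly through derivatives of order at most $2(k-j)$ of $g_j$, $j<k$.
\end{IEEEproof}

The main step toward exponential accuracy is the following growth estimate.

\begin{lemma}\label{lem:gevrey}
Let $\sE$, $d_0$, and $\theta$ be real analytic. In analytic coordinates, every point of $\sE$ has a complex neighborhood to which all $b_k,w_k,g_k$ extend holomorphically, with
\[
|b_k|+|w_k|+|g_k|\le C^{k+1}k^k .
\]
For $b_k$ and $w_k$, the neighborhood and the constant can be chosen independently of $\theta$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:gevrey}.
\end{IEEEproof}

Truncation turns the formal solution into an approximate one. Let $N$ be as in Theorem~\ref{th:main}, let $\hat b$ and $\hat w$ be the values of $b^{<N}$ and $w^{<N}$ at $t$, and put
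\[
\hat u\triangleq(2\pi t)^{-m/2}u_{\hat b},\qquad y_p\triangleq p+t\hat w(p).
\]

\begin{lemma}\label{lem:approx}
Under the assumptions of Part 1 or Part 2 of Theorem~\ref{th:main}, we have $\hat b=1+O(t)$ and $\hat w=O(1)$. For small $t$, there is a positive function $\hat g$ such that, uniformly on $\sE$,
\begin{gather}
\hat u(y_p)=1+O(\varepsilon_t),\qquad t\,\Pi_p\nabla\hat u(y_p)=O(\varepsilon_t),\label{eq:ridge}\\
(2\pi t)^{-m/2}\,\hat b(x)\int\hat g(p)K_s(x,y_p)\dd p=\theta(x)+O(\eta_t).\label{eq:fit}
\end{gather}
In Part 1, $\varepsilon_t=t^N$ and $\eta_t=t^{\alpha/2}$; if $\theta$ is $C^\infty$, one may take $\eta_t=t^N$. In Part 2, $\varepsilon_t=\eta_t=e^{-c/t}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:approx}.
\end{IEEEproof}

\subsection{Proof of the Main Result}
Admissibility is a condition at all points of $\R^M$. We first show that it suffices to examine the points $y_p$.

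\begin{lemma}\label{lem:max}
Suppose only that $\hat b\to1$ uniformly and that the normal field $\hat w$ stays bounded as $t\to0$. Then, for small $t$,
\[
\sup_{y\in\R^M}\hat u(y)\le\sup_{p\in\sE}\big\{\hat u(y_p)+t\,|\Pi_p\nabla\hat u(y_p)|^2\big\}.
\]
\end{lemma}
\begin{IEEEproof}
Write $y=p+\sqrt t\,\zeta$, where $p$ is a point of $\sE$ nearest to $y$ and $\zeta\in\sN_p$. For $x\in\sE$ we have $|x-y|\ge\max\{|y-p|,|x-p|/2\}$. Since $d_0(z)\ge c\min\{|z|^2,1\}$, it follows that
\[
\hat u(y)\le C\exp(-c\min\{|\zeta|^2,1/t\}).
\]
So there is a constant $Z\geq1$ such that $\hat u(y)\le\frac12$ if $|\zeta|>Z$ and $t$ is small.

For $|\zeta|\le Z$, put $\varphi_p(\zeta)=\hat u(p+\sqrt t\,\zeta)$. Near $p$, write $\sE$ as a graph, $x=p+\sqrt t\,v+O(t|v|^2)$ with $v$ tangent at $p$. The exponent $d_0(x-y)/(2t)$ converges to $(|v|^2+|\zeta|^2)/2$, together with two derivatives in $\zeta$. The integrand and these derivatives are dominated by $Ce^{-c|v|^2}$, and the rest of $\sE$ contributes exponentially little. Hence $\varphi_p\to e^{-|\zeta|^2/2}$ in $C^2$, uniformly in $p$.

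For small $t$, therefore, $\varphi_p<0.9$ on $\frac12\le|\zeta|\le Z$, and all eigenvalues of the Hessian of $\varphi_p$ are at most $-\frac12$ on $|\zeta|\le\frac12$. On this ball, Taylor's formula at $\hat\zeta=\sqrt t\,\hat w(p)$ gives $\varphi_p\le\varphi_p(\hat\zeta)+|\nabla\varphi_p(\hat\zeta)|^2$. As $\varphi_p(\hat\zeta)\to1$, the claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
\emph{The explicit weight.} By \eqref{eq:ridge} and Lemma~\ref{lem:max}, $\sup\hat u=1+O(\varepsilon_t)$. Thus the admissible weight \eqref{eq:explicit} satisfies
\begin{equation}\label{eq:betahat}
\hat\beta_s=(2\pi t)^{-m/2}\,\hat b\,\big(1+O(\varepsilon_t)\big).
\end{equation}
Let $Q$ be the image of $\hat g(p)\dd p$ under $p\mapsto y_p$, normalized to mass one, and put $f=\hat\beta_sq$. By \eqref{eq:ridge}, $\int f\dd x=\int u_{\hat\beta_s}\dd Q=1-O(\varepsilon_t)$. By \eqref{eq:fit}, $f$ is a constant multiple of $\theta+O(\eta_t)$. Hence $f=\theta+O(\eta_t+\varepsilon_t)$. Using \eqref{eq:gap} and $\log z\le z-1$, we obtain
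\begin{equation}\label{eq:hatgap}
\Delta_s(\theta,\hat\beta_s)\le\int\frac{(\theta-f)^2}{f}\dd x+1-\int f\dd x=O(\eta_t^2+\varepsilon_t).
\end{equation}

\emph{The canonical weight.} Put $\psi=\log(\hat\beta_s/\beta_s^*)$ and $\delta=\Delta_s(\theta_0,\hat\beta_s)=-\int\theta_0\psi\dd x$. By \eqref{eq:hatgap} for $\theta_0$, the number $\delta$ is $O(t^N)$ in Part 1 and $O(e^{-c/t})$ in Part 2. Writing $\beta_s^*=\theta_0/q^*$, we have $\int\theta_0e^\psi\dd x=\int\hat\beta_sq^*\dd x\le1$. So the positive part $\psi_+$ satisfies
\[
\tfrac12\int\theta_0\psi_+^2\dd x\le\int\theta_0(e^\psi-1-\psi)\dd x\le\delta .
\]
Since $\theta$ is bounded,
\[
\Delta_s(\theta,\beta_s^*)=\Delta_s(\theta,\hat\beta_s)+\int\theta\psi\dd x\le\Delta_s(\theta,\hat\beta_s)+C\sqrt\delta .
\]
Both weights therefore have gap $O(t^\alpha)$ in Part 1 and $O(e^{-c/t})$ in Part 2.

\emph{From slopes to distortions.} By \eqref{eq:betahat} and \eqref{eq:hatgap},
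\begin{equation}\label{eq:Fasy}
F(s)=\eh(\rx)+\frac m2\log\frac s\pi+o(1).
\end{equation}
Compare the concave function $F(s)-sD$ at the three points $m/(4D)$, $m/(2D)$, and $m/D$. For small $D$, this gives
\begin{equation}\label{eq:local}
F(s)-sD\le R(D)-\tfrac1{20}\qquad\text{for }s\notin\Big[\frac m{4D},\frac mD\Big].
\end{equation}
In particular, $s_D\ge m/(4D)$. Now \eqref{eq:conv} and its analogue for $\hat\beta_s$ prove all three parts.
\end{IEEEproof}

\subsection{Expansion of the RD Function}
Define functions $\ell_k$ on $\sE$ by the formal identity $\log b=\sum_{k\ge1}\ell_kt^k$, and put $\bar\ell_k\triangleq\E[\ell_k(\rx)]$.

\begin{corollary}\label{cor:exp}
Let $\theta$ be positive and $C^\infty$. For every $N$,
\[
R(D)=\eh(\rx)-\frac m2\log\frac{2\pi eD}m+\sum_{1\le k<N}r_k\Big(\frac Dm\Big)^k+O(D^N),
\]
where $r_k$ is a polynomial in $\bar\ell_1,\dots,\bar\ell_k$ whose coefficients depend only on $m$. In particular, $r_1=\bar\ell_1$ and $r_2=\bar\ell_2+\bar\ell_1^{\,2}/m$. For squared error, $\ell_1=-|\II|^2/4$, so \eqref{eq:first} holds, and
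\begin{equation}\label{eq:oldgap}
R(D)-\RS(D)=\frac D{4m}\Big(\max_\sE|\II|^2-\E\big[|\II(\rx)|^2\big]\Big)+O(D^2).
\end{equation}
\end{corollary}
\begin{IEEEproof}
By \eqref{eq:betahat} and \eqref{eq:hatgap}, $F(s)=\eh(\rx)-\frac m2\log(2\pi t)+\sum_{1\le k<N}\bar\ell_kt^k+O(t^N)$. Substitute $t=\lambda D/m$ in \eqref{eq:leg} and use \eqref{eq:local}. This gives
\[
R(D)=\eh(\rx)-\frac m2\log\frac{2\pi D}m+\max_{1/2\le\lambda\le2}\Big\{-\frac m2\Big(\log\lambda+\frac1\lambda\Big)+\sum_{1\le k<N}\bar\ell_k\Big(\frac{\lambda D}m\Big)^k\Big\}+O(D^N).
\]
At $D=0$ the maximum is attained only at $\lambda=1$ and is nondegenerate. The implicit function theorem yields the expansion and the values of $r_1,r_2$.

For squared error, $a=\exp(w\cdot(x-p)-t|w|^2/2)$. Write $x=p+v+\frac12\II(v,v)+O(|v|^3)$, with $v$ tangent and the remainder normal. Then $|x-p|^2=|v|^2+\frac14|\II(v,v)|^2+O(|v|^5)$, and the volume density is $1+\frac12\sum_i|\II(v,e_i)|^2+O(|v|^3)$. For a Gaussian vector $v$ with independent centered components of variance $t$, the mean of $|\II(v,v)|^2$ is $t^2(|H|^2+2|\II|^2)$. Hence the coefficient of $t$ in $L[a]$ is
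\[
-\frac{|H|^2+2|\II|^2}8+\frac{|\II|^2}2+\frac{w\cdot H}2-\frac{|w|^2}2=\frac{|\II|^2}4-\frac12\Big|w-\frac H2\Big|^2 .
\]
Thus $w_0=H/2$ and $\ell_1=b_1=-|\II|^2/4$.

Finally, take $\hat b=1$ and $\hat w=w_0$ in Lemma~\ref{lem:max}. Then $\hat u(y_p)=1+t|\II(p)|^2/4+O(t^2)$ and $t\,\Pi_p\nabla\hat u(y_p)=O(t^2)$, so
\[
\log\gamma(s)=\frac m2\log(2\pi t)+\frac t4\max_\sE|\II|^2+O(t^2).
\]
Since $-\log\gamma$ is concave, the maximization above also applies to $\RS$. It gives \eqref{eq:first} with the maximum in place of the expectation, which proves \eqref{eq:oldgap}.
\end{IEEEproof}

The coefficients involve $\theta$ only through the expectations $\bar\ell_k$. Equation~\eqref{eq:oldgap} also holds with $\RW$ in place of $R$. For example, on every smooth simple closed plane curve other than a circle, $\RW$ exceeds $\RS$ by a term of exact order $D$ for every smooth positive density.

\subsection{Example: Homogeneous Supports}
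Spheres, Stiefel manifolds, and the set of rank-one positive semidefinite matrices of unit trace are orbits of compact groups. On such sets the gap can vanish. For the uniform source this is the symmetry principle underlying \cite{Harr,DC}.

\begin{theorem}\label{th:orbit}
Consider squared error, and let a compact group of isometries of $\R^M$ act transitively on $\sE$. Then $\RW=\RS$. For the uniform source, $R(D)=\RS(D)$ for all $D>0$. If $\theta$ is a polynomial that is positive on $\sE$, then $R(D)=\RS(D)$ for all sufficiently small $D$.
\end{theorem}
\begin{IEEEproof}
The weight $\beta_s^*$ is continuous and unique, hence invariant, hence equal to $1/\gamma(s)$. This gives the first two claims.

Averaging over the group makes the optimal $Q$ for $\theta_0$ invariant, so that the operator $P$ commutes with the group. By the Peter--Weyl theorem, the isotypic components of $L^2(\sE)$ are finite-dimensional spaces of continuous functions. They are preserved by $P$, and the polynomial $\theta$ lies in a finite sum $\mathcal V$ of them. Lemma~\ref{lem:dual} gives $\E|\rx-\rx'|^2\le M/s$, so $P$ tends to the identity on $\mathcal V$ as $s\to\infty$. For large $s$, the function $f=P^{-1}(\theta/\theta_0)\in\mathcal V$ is therefore positive. It has mean one because $P$ preserves means. Lemma~\ref{lem:P}, applied to the uniform source, gives $\Delta_s(\theta,\beta_s^*)=0$. We conclude by \eqref{eq:conv} and \eqref{eq:local}.
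\end{IEEEproof}

\section{Optimality of the Gap Estimates}\label{sec:opt}
One might hope for a source-independent weight that is exact for all analytic densities, or for a version of Theorem~\ref{th:main} on all rectifiable supports. Both are impossible, even if the weight has to serve only two sources.

\begin{theorem}\label{th:opt}
Consider squared error.
\begin{enumerate}
\item Let $\sE$ be any compact analytic submanifold without boundary, and let $c_1>0$. There is a positive analytic density $\theta_1$ such that
\[
\Delta_s(\theta_0,\beta)+\Delta_s(\theta_1,\beta)\ge e^{-c_1s}
\]
for all large $s$ and every weight $\beta$ admissible at $s$. For this density, $R(D)-\RW(D)\ge e^{-c_1m/D}$ for all small $D$.
\item There are a bounded $1$-rectifiable set $\sE\subset\R^2$ of finite length and an affine density $\theta_1$, bounded away from zero, such that
\[
\inf_{\beta\text{ admissible}}\big\{\Delta_s(\theta_0,\beta)+\Delta_s(\theta_1,\beta)\big\}\ge s^{-1-o(1)}
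\]
along a sequence $s\to\infty$. For this density, $R(D)-\RW(D)\ge D^{1+o(1)}$ along a sequence $D\to0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:opt}.
\end{IEEEproof}

\section{Conclusion}
A single weight on the support makes the Shannon lower bound accurate to all orders for smooth positive densities on compact submanifolds, and exponentially accurate for analytic data. On general bounded rectifiable supports of finite measure, the same construction has a gap at most linear in $D$ under the assumptions of Theorem~\ref{th:rough}. Neither order can be improved. We have not determined the best constant in the exponent for a given analytic source, nor the precise rates for supports with boundary or with finite smoothness.

\appendices

\section{Proof of Lemma~\ref{lem:gevrey}}\label{app:gevrey}

\subsection{Norms and Laplace Coefficients}
Fix an analytic chart centered at the given point and an analytic orthonormal normal frame. We regard $x,p$ as vectors in $\mathbb C^m$ and $w$ as a vector in $\mathbb C^{M-m}$. In this appendix $|\cdot|$ is the maximum norm, and $\sU_\rho\triangleq\{|x|<\rho\}$.

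Let $J$ be the volume density in the chart. Write $\nabla_x\Phi=B(x,p)(x-p)$, where the matrix $B$ is invertible near the origin. The analytic Morse lemma with parameters gives positively oriented coordinates $v=v(x,p)$ with $v(p,p)=0$ and $\Phi=\frac12\sum_iv_i^2$. Put $\kappa\triangleq\det(\partial_xv)/J$. Changing variables in \eqref{eq:laplace} gives
\begin{equation}\label{eq:Lj}
L_jG=\frac1{2^jj!}\Big(\sum_i\partial_{v_i}^2\Big)^j\frac G\kappa\,\Big|_{v=0},\qquad\text{and in particular}\quad L\kappa=1 .
\end{equation}
Choose $r\in(0,1)$ so small that $v$, $\Phi$, $a^{\pm1}$, $\nu$, $\nu_1$, $w_0$, $J^{\pm1}$, $B^{\pm1}$, and $\kappa^{\pm1}$ are holomorphic near the set
\[
|x|,|p|\le2r,\qquad|w-w_0(p)|\le4,\qquad|t|\le r,
\]
and $v$ is a coordinate there. We require the same with $x$ and $p$ exchanged in the construction of $B,v,\kappa$. The constants $C$ below depend only on these data.

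Suppose that $p\in\sU_r$, $0<\delta\le r$, and $G(\cdot,p)$ is holomorphic and bounded by $1$ on $|x-p|<\delta$. This set contains the polydisc $|v|<\delta/C$. Cauchy's estimate in \eqref{eq:Lj}, together with $(2j)!/j!\le(2j)^j$, gives
\begin{equation}\label{eq:cauchy}
|L_jG(p)|\le C\,(Cj/\delta^2)^j .
\end{equation}

For a series with holomorphic coefficients on a domain $\Omega$, and for $0<\tau\le r/2$, put
\[
\|f\|_{\Omega,\tau}\triangleq\sum_k\tau^k\sup_\Omega|f_k|,\qquad\|f\|_{\rho,\tau}\triangleq\|f\|_{\sU_\rho,\tau}.
\]
This norm is submultiplicative, and truncation does not increase it. A bound on it will include the assertion that the coefficients extend holomorphically to the domain.

We also use the following \emph{substitution rule}. Suppose that a series depends holomorphically on $w$ for $|w-w_0|<4$, and substitute a series $\tilde w$ with $\|\tilde w-w_0\|\le1$. Then the norm grows by at most a constant factor. Indeed, by Cauchy's estimate, the coefficient of a monomial of degree $j$ in $w-w_0$ has norm at most $4^{-j}$ times the original norm.

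In the next two lemmas, $n\ge1$, $0<\delta\le r$, and
\begin{equation}\label{eq:scale}
C_0\sqrt{\tau n}\le\delta,
\end{equation}
where $C_0$ is a sufficiently large fixed constant.

\subsection{The Linear Equation}
\begin{lemma}\label{lem:invert}
Let $3\delta<\rho\le r$ and $\|\tilde w-w_0\|_{\rho,\tau}\le1$, and put $A(x,p)=a(x,p,\tilde w(p),t)$. For a series $\varphi$, the formal solution $f$ of $L[f(x)A]=\varphi$ satisfies
\[
\|f^{<n}\|_{\rho-3\delta,\tau}\le C_*\|\varphi\|_{\rho,\tau}
\]
with a fixed constant $C_*$. The same holds for the equation $L'[f(p)A]=\varphi$.
\end{lemma}
\begin{IEEEproof}
The solution is unique because $L[fA]=f+t(\cdots)$. By the substitution rule, $A$ and $1/A$ have norm at most $C$ on $\sU_\rho\times\sU_\rho$. For $0\le\lambda\le\delta$, let
\[
\Omega_\lambda\triangleq\{|x|<\rho-3\delta+\lambda,\ |p-x|<\delta+\lambda\}\subset\sU_\rho\times\sU_\rho .
\]
For a series $G$ on $\Omega_\lambda$, put $G^\flat(x)=G(x,x)/A(x,x)$. Then $G-G^\flat A$ vanishes at $p=x$. Keeping $x$ fixed, replace $p_i$ by $x_i$ one coordinate at a time. The resulting telescoping sum has the form
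\[
G-G^\flat A=\sum_i(x_i-p_i)G_i .
\]
The maximum principle in $p_i$ gives $\|G_i\|_{\Omega_\lambda,\tau}\le C\|G\|_{\Omega_\lambda,\tau}/\delta$. Since $x-p=B^{-1}\nabla_x\Phi$, we obtain
\[
G=G^\flat A+V\cdot\nabla_x\Phi,\qquad\|V\|_{\Omega_\lambda,\tau}\le C\|G\|_{\Omega_\lambda,\tau}/\delta .
\]
This division does not shrink the domain.

Define $SG\triangleq J^{-1}\sum_i\partial_{x_i}(JV_i)$, with $p$ held fixed. For real $p$, integration by parts against a cutoff equal to one near $p$ gives $L[V\cdot\nabla_x\Phi]=tL[SG]$. Thus
\begin{equation}\label{eq:divide}
L[G]=L[G^\flat A]+t\,L[SG].
\end{equation}
For $\lambda<\lambda'$, moving $x$ by less than $\lambda'-\lambda$ keeps a point of $\Omega_\lambda$ within $\Omega_{\lambda'}$. Cauchy's estimate therefore gives
\[
\|SG\|_{\Omega_\lambda,\tau}\le\frac{C}{\delta(\lambda'-\lambda)}\,\|G\|_{\Omega_{\lambda'},\tau}.
\]
Using $j$ steps of width $\delta/j$, we get $\|S^jG\|_{\Omega_0,\tau}\le(Cj/\delta^2)^j\|G\|_{\Omega_\delta,\tau}$.

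Now take $G=\varphi(p)\kappa(x,p)$, so that $L[G]=\varphi$. Iterating \eqref{eq:divide} shows that $f=\sum_{j<n}t^j(S^jG)^\flat$ modulo $t^n$. The norm of this sum on $\sU_{\rho-3\delta}$ is at most $C\|\varphi\|_{\rho,\tau}\sum_{j<n}(C\tau j/\delta^2)^j$. By \eqref{eq:scale}, the last sum is at most $2$. For $L'$, exchange $x$ and $p$.
\end{IEEEproof}

\subsection{The Normal Displacement}
\begin{lemma}\label{lem:normal}
There is a fixed $\eta\in(0,\frac12]$ with the following property. If $\delta<\rho\le r$, $\tau n\le\eta$, and $\|b^{<n}-1\|_{\rho,\tau}\le\eta$, then $\|w^{<n}-w_0\|_{\rho-\delta,\tau}\le1$.
\end{lemma}
\begin{IEEEproof}
Treat $w$ as a free variable on $\Omega=\{p\in\sU_{\rho-\delta},\,|w-w_0(p)|<4\}$. For a series $f(x)$, \eqref{eq:nu} gives
\[
W(f;w)=\sum_{j\ge1}t^{j-1}L_j[fa\nu]+\sum_{j\ge0}t^jL_j[fa\nu_1].
\]
We have $|\nu|\le C\delta^2$ on $|x-p|<\delta$. Hence \eqref{eq:cauchy} and \eqref{eq:scale} imply
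\begin{equation}\label{eq:Wbound}
\|W(f;\cdot)^{<n}\|_{\Omega,\tau}\le C\|f\|_{\rho,\tau}\bigg(\sum_{j=1}^nj\Big(\frac{C\tau j}{\delta^2}\Big)^{j-1}+\sum_{j<n}\Big(\frac{C\tau j}{\delta^2}\Big)^j\bigg)\le C\|f\|_{\rho,\tau}.
\end{equation}
For $f=1$, the amplitudes are holomorphic on $|x-p|<r$. We may then use $r$ in place of $\delta$ in \eqref{eq:cauchy}, and $\tau'=r^2/(C_0^2n)\ge\tau$ in place of $\tau$. So the terms of positive order in $W(1;\cdot)^{<n}$ have norm at most $C\tau/\tau'\le C\tau n$ at $\tau$. The constant term is $w_0-w$, by \eqref{eq:triangular}.

Adding \eqref{eq:Wbound} for $f=b^{<n}-1$, we find that, modulo $t^n$,
\[
W(b;w)=w_0-w+Y(p,w,t),\qquad\|Y\|_{\Omega,\tau}\le C\eta,
\]
where $Y$ is divisible by $t$. For small $\eta$, the substitution rule shows that $\tilde w\mapsto w_0+Y(p,\tilde w,t)^{<n}$ preserves the ball $\|\tilde w-w_0\|_{\rho-\delta,\tau}\le1$. Starting from $w_0$, each iteration of this map determines one more coefficient of the solution of \eqref{eq:B}. After $n$ iterations we reach $w^{<n}$.
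\end{IEEEproof}

\subsection{Doubling the Order}
Expand $L[ba]$ in the parameter $w$ about the formal solution. The linear term vanishes by \eqref{eq:B}, and $w-w^{<n}$ is divisible by $t^n$. Therefore
\begin{equation}\label{eq:double}
L\big[b\,a(x,p,w^{<n}(p),t)\big]=1\pmod{t^{2n}}.
\end{equation}
Thus $b^{<2n}$ is obtained from $w^{<n}$ by solving the linear equation of Lemma~\ref{lem:invert}.

Put $n_i=2^in_0$, with $n_0$ so large that $C_*\sum_{i\ge0}e^{-\sqrt{n_i}/8}\le\eta/2$. Fix $\epsilon>0$ with $2\epsilon\le\eta$ and $28C_0\sqrt\epsilon\le r/4$. For a large integer $N$, set
\[
\tau=\frac\epsilon N,\quad\tau_i=\tau\big(1+n_i^{-1/2}\big),\quad\delta_i=2C_0\sqrt{\tau n_i},\quad\rho_0=r,\quad\rho_{i+1}=\rho_i-4\delta_i .
\]
We take a step from $i$ to $i+1$ as long as $n_i<N$. The corresponding $\delta_i$ sum to at most $7C_0\sqrt\epsilon$, so all radii are at least $3r/4$. Moreover, $\tau_in_i\le\eta$, and \eqref{eq:scale} holds for $(\tau_i,2n_i,\delta_i)$. We claim that
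\begin{equation}\label{eq:induct}
\|b^{<n_i}-1\|_{\rho_i,\tau_i}\le\frac\eta2+C_*\sum_{j<i}e^{-\sqrt{n_j}/8}\le\eta .
\end{equation}

For $i=0$ this holds once $N$ is large. Indeed, $b_0=1$, and the finitely many other coefficients are holomorphic and bounded on $\sU_r$ by the recursion of Lemma~\ref{lem:formal}.

Assume \eqref{eq:induct} for $i$. Lemma~\ref{lem:normal} gives $\|w^{<n_i}-w_0\|_{\rho_i-\delta_i,\tau_i}\le1$. Then \eqref{eq:double} and Lemma~\ref{lem:invert} give $\|b^{<2n_i}\|_{\rho_{i+1},\tau_i}\le C_*$. Since $\tau_{i+1}/\tau_i\le1-n_i^{-1/2}/8$, the terms of order $n_i\le k<2n_i$ contribute at most
\[
C_*(\tau_{i+1}/\tau_i)^{n_i}\le C_*e^{-\sqrt{n_i}/8}
\]
to the norm at $\tau_{i+1}$. The contribution of the lower-order terms does not increase. This proves \eqref{eq:induct} for $i+1$.

At the end we have $\|b^{<N}-1\|_{3r/4,\epsilon/N}\le\eta$. Lemma~\ref{lem:normal} with $\delta=r/4$ then gives $\|w^{<N}-w_0\|_{r/2,\epsilon/N}\le1$. Hence $|b_k|,|w_k|\le(N/\epsilon)^k$ on $\sU_{r/2}$ for $1\le k<N$ and all large $N$. Taking $N=k+1$ for large $k$ proves the bounds on $b_k$ and $w_k$.

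Finally, let $\theta$ be holomorphic and bounded on $\sU_{r'}$, where $r'\le r/2$. Since $\eta\le\frac12$, the series $1/b^{<N}$ has norm at most $2$. Apply Lemma~\ref{lem:invert} to $L'$ with $n=N$, $\tilde w=w^{<N}$, $\varphi=\theta/b^{<N}$, $\rho=r'$, $\delta=r'/4$, and $\tau=\epsilon'/N$, where $\epsilon'\le\epsilon$ is small enough for \eqref{eq:scale}. By \eqref{eq:C}, this gives $\|g^{<N}\|_{r'/4,\epsilon'/N}\le2C_*\sup_{\sU_{r'}}|\theta|$, and the bound on $g_k$ follows.

\section{Proof of Lemma~\ref{lem:approx}}\label{app:approx}
With $a$ evaluated at $\hat w(p)$, the three quantities to be estimated are $T_t[\hat ba]$, $T_t[\hat b\,\partial_wa]$, and $\hat b\,T_t'[\hat ga]$.

\emph{Smooth data:} Here $N$ is fixed. The estimates \eqref{eq:ridge} follow from \eqref{eq:laplace}, Taylor's formula in $t$, \eqref{eq:A}, and \eqref{eq:B}. For any smooth function $\tilde\theta$, put $\hat g=\sum_{k<N}t^kB_k\tilde\theta$. Expand the contribution of the $k$th term to order $N-k$ and use \eqref{eq:C}. Since $B_k$ has order at most $2k$, we obtain
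\[
\hat b\,T_t'[\hat ga]=\tilde\theta+O\big(t^N\|\tilde\theta\|_{C^{2N}}\big).
\]
If $\theta$ is $C^\infty$, take $\tilde\theta=\theta$. If $\theta\in C^\alpha$, mollify it in charts at scale $\sqrt t$, using a kernel whose moments of orders $1,\dots,\lfloor\alpha\rfloor$ vanish. Then $\tilde\theta-\theta=O(t^{\alpha/2})$ and $\|\tilde\theta\|_{C^j}=O(1+t^{(\alpha-j)/2})$. This proves \eqref{eq:fit}. It also shows that $\hat g\to\theta$ uniformly, so $\hat g>0$ for small $t$.

\emph{Analytic data:} Cover $\sE$ by finitely many charts as in Lemma~\ref{lem:gevrey}. Let $N=\lfloor c_0/t\rfloor$ and $N'=\lfloor c_0'/t\rfloor$, where $c_0'\le c_0$ are small and only $c_0'$ depends on $\theta$. Let $\hat g$ be the value of $g^{<N'}$ at $t$. If $eCtn\le\frac12$, then $\sum_{1\le k<n}(et)^kC^{k+1}k^k=O(t)$. So $b^{<N}-1$, $w^{<N}-w_0$, and $g^{<N'}-\theta$ have norm $O(t)$ at $\tau=et$. This gives the claims on $\hat b$ and $\hat w$, and the positivity of $\hat g$.

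Outside a fixed small ball $|v|<\delta_0$ in Morse coordinates, $K_s(x,y_p)\le e^{-c/t}$. We may thus restrict all three integrals to such a ball. If $G$ is holomorphic and bounded by $1$ on a fixed complex neighborhood of the diagonal, then its restricted integral equals
\begin{equation}\label{eq:remainder}
\sum_{j<n}t^jL_jG+O\big((Ctn)^n+e^{-c/t}\big),\qquad\text{uniformly for }1\le n\le c/t .
\end{equation}
To see this, expand $G/\kappa$ in $v$ up to degree $2n-1$. By Cauchy's estimate, the term of degree $i$ is at most $C(C|v|)^i$, and the remainder on the ball is at most $C(C|v|)^{2n}$. The Gaussian mean of $|v|^{2i}$ is at most $(Cti)^i$, which bounds the integral of the remainder. By the Cauchy--Schwarz inequality, extending the integral of the Taylor polynomial to $\R^m$ costs at most $Ce^{-c/t}\sum_{i<2n}(Cti)^{i/2}\le Ce^{-c/t}$. By \eqref{eq:Lj}, the extended integral is the sum in \eqref{eq:remainder}.

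By the substitution rule, each of the three amplitudes is the value at $t$ of a series $G=\sum_kG_kt^k$ with $\sum_k(et)^k\sup|G_k|\le C$. For the first two, apply \eqref{eq:remainder} to $G_k$ with $n=N-k$ when $k<N$, and bound the other terms by their suprema. If $c_0$ is small, then $CtN\le1/e$, and the integral equals
\[
(LG)^{<N}+O(e^{-N}+e^{-c/t}).
\]
With \eqref{eq:A} and \eqref{eq:B}, this proves \eqref{eq:ridge}. The same argument with $L'$ and $N'$, together with \eqref{eq:C}, gives $T_t'[\hat ga]=(\theta/b)^{<N'}+O(e^{-c/t})$. Since $1/b^{<N}$ has norm at most $2$ at $\tau=et$, the value of $(\theta/b)^{<N'}$ at $t$ is $\theta/\hat b+O(e^{-N'})$. This proves \eqref{eq:fit}.

\section{Proof of Theorem~\ref{th:opt}}\label{app:opt}

\subsection{Analytic Supports}
A weight that is nearly exact for two densities makes their ratio nearly a quotient of entire functions. We choose a ratio with a branch point.

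Fix $x_0\in\sE$ and parametrize $\sE$ near $x_0$ as an analytic graph $X(v)$ over its tangent space, with $X(0)=x_0$. Let $\xi$ be the affine function on $\R^M$ given by the first tangent coordinate, so that $\xi(X(v))=v_1$. For small $\rho>0$, put
\[
\theta_1=\lambda\,\theta_0\sqrt{\rho^2+\xi^2},
\]
where $\lambda$ normalizes the density. There is a constant $C_1$, independent of $\rho$, such that $X$ is holomorphic with $|\operatorname{Im}X|\le C_1\rho$ on $\max_i|v_i|\le2\rho$. The constants $c,C$ below may depend on $\rho$.

Let $\beta$ be admissible, and suppose that both gaps are at most $\epsilon=e^{-c_1s}$. Let $q_0,q_1$ correspond to minimizers in \eqref{eq:gap} for $\theta_0,\theta_1$. The functions $\beta q_i$ have integral at most one, so Pinsker's inequality gives $\int|\theta_i-\beta q_i|\dd x\le\sqrt{2\epsilon}$. Outside a set of measure $C\epsilon^{1/4}$, both differences are thus at most $\epsilon^{1/4}$. There $q_1/q_0=\theta_1/\theta_0+O(\epsilon^{1/4})$, and since $q_0\le1$, the function
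\[
G\triangleq q_1-\lambda\sqrt{\rho^2+\xi^2}\;q_0
\]
is $O(\epsilon^{1/4})$. Every point of $\sE$ is within $C\epsilon^{1/(4m)}$ of such a point, and $G$ has Lipschitz constant $O(\sqrt s)$. Hence
\[
\sup_\sE|G|\le A\triangleq C\sqrt s\,\epsilon^{1/(4m)},
\]
and $A<1$ for large $s$. By \eqref{eq:Fasy}, the nonnegative function $-\log q_0$ has integral $O(\log s)$. So there is a real $v^*$ with $\max_i|v_i^*|<\rho/2$ and $q_0(X(v^*))\ge s^{-C}$.

The functions $q_i$ are entire, with $|q_i(z)|\le e^{s|\operatorname{Im}z|^2}$. On the rectangle $|\operatorname{Re}\zeta|\le1$, $0\le\operatorname{Im}\zeta\le4$, define
\[
z(\zeta)=X(\rho\sinh\zeta,v_2^*,\dots,v_m^*),\qquad\Gamma(\zeta)=q_1(z(\zeta))-\lambda\rho\cosh\zeta\;q_0(z(\zeta)).
\]
Then $\Gamma$ is holomorphic and $|\Gamma|\le Ce^{C_1^2\rho^2s}$. On the bottom side, $\Gamma=G\circ z$, so $|\Gamma|\le A$ there.

Let $\zeta^*\in(-\frac12,\frac12)$ solve $\rho\sinh\zeta^*=v_1^*$. Passing from $\zeta^*$ to $\mathrm i\pi-\zeta^*$ preserves $\sinh$ and changes the sign of $\cosh$. Hence
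\[
|\Gamma(\mathrm i\pi-\zeta^*)-\Gamma(\zeta^*)|\ge2\lambda\rho\,s^{-C}.
\]
The harmonic measure of the bottom side, seen from $\mathrm i\pi-\zeta^*$, is at least an absolute constant $\omega\in(0,1)$. Since $\log|\Gamma|$ is subharmonic, the left-hand side is at most $CA^\omega e^{C_1^2\rho^2s}$. If $\rho$ is chosen with $C_1^2\rho^2<\omega c_1/(4m)$, this is a contradiction for large $s$. The first assertion follows.

For $\beta=\beta_s^*$, the gap of $\theta_0$ is zero, so $\Delta_s(\theta_1,\beta_s^*)\ge e^{-c_1s}$. Together with \eqref{eq:local}, this gives the second assertion.

\subsection{A Nonsmooth Support}
For $j\ge3$, let $\sigma_j=4^{-j^2}$. Let $\sE_j$ consist of $4^{j^2-j}$ horizontal segments of length $\sigma_j$, whose midpoints form a square grid with spacing $\sqrt{\sigma_j}/4$ centered at $(2^{-j},0)$. The set $\sE_j$ has length $4^{-j}$ and lies in a square of side $2^{-j-2}$. Put $\sE=\bigcup_j\sE_j$. Let $\xi$ be the first coordinate minus its mean under $\theta_0$, so that $|\xi|\le\frac14$. We use the densities $\theta_1=\theta_0(1+2\xi)$ and $\bar\theta=(\theta_0+\theta_1)/2$.

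Fix a large $j$, write $\sigma=\sigma_j$, and let $\sigma^{-3/2}\le s\le\sigma^{-2}$. Let $\beta$ be admissible. We may assume that $\log\beta$ is integrable, since otherwise the gaps are infinite.

\emph{One segment:} Let $\sI$ be a segment of $\sE_j$ and let $\theta\in\{\theta_0,\theta_1,\bar\theta\}$. Denote the probability and the centroid of $\sI$ under $\theta$ by $\pi_\sI$ and $y_\sI$. On $\sI$, put $\beta_\sI^\theta(x)=\theta(x)e^{s|x-y_\sI|^2}/\pi_\sI$. By Hoeffding's lemma and $s\sigma^2\le1$,
\[
\int_\sI\beta_\sI^\theta(x)K_s(x,y)\dd x=e^{-s|y-y_\sI|^2}\,\E\big[e^{2s(\rx-y_\sI)\cdot(y-y_\sI)}\mid\rx\in\sI\big]\le1 .
\]
Let $\Psi_\sI(\theta)=\int_\sI\theta\log\beta_\sI^\theta\dd x$. Jensen's inequality and $u_\beta(y_\sI)\le1$ give
\begin{equation}\label{eq:segment}
\int_\sI\theta\log\beta\dd x\le\Psi_\sI(\theta).
\end{equation}
The conditional density on $\sI$ has the form $(1+\mu v)/\sigma$ for $|v|\le\sigma/2$. Computing its entropy and variance, we find
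\[
\Psi_\sI(\theta)=\pi_\sI\Big[-\log\sigma+\frac{s\sigma^2}{12}+\Big(\frac1{24}-\frac{s\sigma^2}{144}\Big)\mu^2\sigma^2+O(\sigma^4)\Big].
\]
For $\theta_0$, $\theta_1$, and $\bar\theta$, the number $\pi_\sI\mu^2$ equals $0$, $4\theta_0\sigma/(1+2\xi)$, and $\theta_0\sigma/(1+\xi)$, respectively, with $\xi$ evaluated at the midpoint. Since $\pi_\sI$ is linear in $\theta$,
\begin{equation}\label{eq:convex}
\Psi_\sI(\theta_0)+\Psi_\sI(\theta_1)-2\Psi_\sI(\bar\theta)\ge c\sigma^3 .
\end{equation}

\emph{Combining the segments:} For $i=0,1$, replace $\beta$ by $\beta_\sI^{\theta_i}$ on every segment of $\sE_j$, and call the result $\beta_i$. The integral of $\beta$ over any ball of radius $\sigma$ is at most $e$, and so is that of each $\beta_\sI^{\theta_i}$. Hence $\int\beta_i\dd x=O(\sigma^{-2})$.

The segments of $\sE_j$ and the set $\sE\setminus\sE_j$ have mutual distances at least $\sqrt\sigma/5$. Any $y$ is therefore closer than $\sqrt\sigma/10$ to at most one of these pieces, and that piece contributes at most $1$ to $u_{\beta_i}(y)$. Thus
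\[
\sup u_{\beta_i}\le1+C\sigma^{-2}e^{-s\sigma/100}=1+o(\sigma^3).
\]
After division by this factor, $\beta_i$ is admissible and has a nonnegative gap. It follows that $\Delta_s(\theta_i,\beta)\ge\int_{\sE_j}\theta_i\log(\beta_i/\beta)\dd x-o(\sigma^3)$. Add these two inequalities, apply \eqref{eq:segment} to $\bar\theta$, and sum \eqref{eq:convex} over the $4^{-j}/\sigma$ segments. This gives
\begin{equation}\label{eq:roughgap}
\Delta_s(\theta_0,\beta)+\Delta_s(\theta_1,\beta)\ge c\,4^{-j}\sigma^2=\sigma^{2+o(1)}.
\end{equation}
The choice $s=\sigma_j^{-2}$ proves the first assertion.

\emph{From slopes to distortions:} Consider the source $\theta_1$ and $D=4\sigma^2$. By \eqref{eq:roughgap} with $\beta=\beta_s^*$, it suffices to show that $F(s)-sD\le R(D)-1$ for $s\notin[\sigma^{-3/2},\sigma^{-2}]$.

Put $s_1=\sigma^{-2}/2$. Using an optimal pair at $s_1$ and Part 3 of Lemma~\ref{lem:dual}, we have $F(s)\le F(s_1)+2\sigma^2(s-s_1)$ for $s\ge s_1$. This settles the range $s\ge\sigma^{-2}$.

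For $s\le\sigma^{-3/2}$, we use $F(s)=(\frac12+o(1))\log s$ as $s\to\infty$. To verify this, fix a finite union of segments with probability $\lambda$ close to one. Quantization by squares of side $s^{-1/2}$ gives $F(s)\le(1-\lambda/2)\log s+O(1)$. Conversely, by \eqref{eq:F}, $F(s)$ is nonnegative and concave in the source. Conditioning on the finite union, for which $\gamma(s)=O(s^{-1/2})$, gives $F(s)\ge(\lambda/2)\log s-O(1)$. Let $\lambda\to1$. Consequently, for large $j$ and $s\le\sigma^{-3/2}$,
\[
F(s)-sD\le F(\sigma^{-3/2})\le F(\sigma^{-2})-5\le R(D)-1 .
\]
This completes the proof.

\end{document}
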